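\documentclass{amsart}
\usepackage{tikz}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\config}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\co}{\colon\thinspace}

\begin{document}

\title{Configuration spaces of disks in a square at positive density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the Betti numbers $\beta_j$ of the configuration space of $n$ hard disks of unit diameter in a square of side $L$. We work in the thermodynamic limit, where the packing fraction converges to a positive number and $j/n\to y$. For points in the plane, $\beta_j$ is at most $n^{yn+o(n)}$.

For hard disks we show that $\beta_j$ equals $n!$ up to an exponential factor, whenever $L$ is just below an integer and the limiting parameters lie in an explicit region. The region includes every $0<y<1$ if the packing fraction is at most $\pi/8$, and it includes an interval of values of $y$ at every packing fraction below close packing. Homology vanishes for $j>n$.

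Without any condition on $L$, we prove the lower bound $n^{(1+3y)n/4-o(n)}$ in a second region, which also reaches close packing. So throughout both regions, hard disks are in the homological liquid regime.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the homology of the space $\config(n,L)$ of $n$ labeled, non-overlapping disks of unit diameter in a square of side $L$. Recording the centers of the disks, we set
\[
\config(n,L)=\bigl\{(p_1,\dots,p_n)\in([0,L-1]^2)^n : |p_i-p_k|\ge1 \text{ for all } i\ne k\bigr\}.
\]
It is a subspace of $\config(n,\R^2)$, the space of $n$ distinct labeled points in the plane. Homology is taken with coefficients in an arbitrary field.

We are interested in the \emph{thermodynamic limit}, by which we mean a sequence of triples $(n,L,j)$ with
\begin{equation}\label{eq:limit}
n\to\infty,\qquad n/L^2\to x>0,\qquad j/n\to y\in(0,1).
\end{equation}
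The limiting packing fraction is $\pi x/4$, and hexagonal close packing corresponds to $x=2/\sqrt3$. We call $L$ \emph{near-integral} if $m-m^{-4}\le L<m$ for some integer $m$. For any $n$, these side lengths realize a prescribed density up to an error $O(n^{-1/2})$.

Our main result determines the Betti numbers up to an exponential factor.

\begin{theorem}[Growth of the Betti numbers in the thermodynamic limit]\label{thm:main}
\noindent
\begin{enumerate}
\item Suppose that \eqref{eq:limit} holds, that the side lengths $L$ are near-integral, and that
\begin{equation}\label{eq:region}
x\Bigl(2y+\tfrac{\sqrt3}{2}(1-y)\Bigr)<1 .
\end{equation}
Then there are constants $c,C>0$, depending only on $x$ and $y$, such that for all large $n$,
\[
c^n\,n!\ \le\ \beta_j[\config(n,L)]\ \le\ C^n\,n!.
\]
\item For all $n$ and all $L>1$, we have $\sum_j\beta_j[\config(n,L)]\le(4\cdot3^{14}L^2)^n$.
\item For all $n$ and all $L>1$, we have $H_j[\config(n,L)]=0$ whenever $j>n$.
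\end{enumerate}
\end{theorem}

Region \eqref{eq:region} is drawn in Figure~\ref{fig:region}. If $x\le1/2$, then it contains every $y\in(0,1)$. So at packing fractions up to $\pi/8$, and for near-integral $L$, the theorem gives the growth rate at every limiting value of $j/n$ other than $0$ and $1$.

\begin{figure}
\centering
\begin{tikzpicture}[scale=5]
\fill[blue!15] (0,0)--(0.5,0.5)--(1.1547,0)--cycle;
\draw[blue,thick] (0,0)--(0.5,0.5)--(1.1547,0);
\draw[dashed] (0.5,0.5)--(0.62,0.62);
\draw[dotted] (0.5,0)--(0.5,0.5)--(0,0.5);
\draw[->] (0,0)--(1.3,0) node[right] {$n/L^2$};
\draw[->] (0,0)--(0,0.66) node[above] {$j/L^2$};
\node[below] at (0.5,0) {$1/2$};
\node[below] at (1.1547,0) {$2/\sqrt3$};
\node[left] at (0,0.5) {$1/2$};
\node at (0.68,0.13) {$n!\,e^{O(n)}$};
\node at (0.15,0.36) {$0$};
\end{tikzpicture}
\caption{The growth of $\beta_j[\config(n,L)]$ for near-integral $L$. The shaded triangle is region \eqref{eq:region}. Above the diagonal, homology vanishes.}
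\label{fig:region}
\end{figure}

Hard disks in a box are a basic model in statistical mechanics, and Diaconis \cite{Diaconis09} asked for the Betti numbers of their configuration space. Small numbers of disks have been studied by Carlsson, Gorham, Kahle, and Mason \cite{CGKM12} and, in a round container, by Ramsey \cite{Ramsey23}. Baryshnikov, Bubenik, and Kahle \cite{BBK14} showed that the topology first changes when a straight chain of all $n$ disks spans the box. This happens at density of order $1/n$. Alpert \cite{Alpert17} studied which cohomology classes of the space of points survive when the points are thickened to disks.

Classes of that last kind are comparatively few. By Arnold's theorem \cite{Arnold69}, $\beta_j[\config(n,\R^2)]$ is the coefficient of $t^j$ in $\prod_{i<n}(1+it)$, so
\begin{equation}\label{eq:gas}
\beta_j[\config(n,\R^2)]\le 2^nn^j .
\end{equation}
We know of no earlier lower bound for round disks, in the limit \eqref{eq:limit}, that exceeds this.

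Much more is known about two related models. Alpert, Kahle, and MacPherson \cite{AKM21} found the growth of the Betti numbers for disks in an infinite strip, in fixed degree, and Alpert and Manin \cite{AM24} then computed the homology of these spaces. Axis-parallel squares in a rectangle admit a cubical model \cite{ABKMS23}. For them, the range of agreement with the plane is studied in \cite{GKW26}, and Alpert, Kahle, and MacPherson \cite{AKM24} proved that $\beta_j=n^{n+o(n)}$ in an explicit region of parameters. That theorem is the closest predecessor of ours. Its proof rests on rigid tilings of the rectangle by squares, which round disks do not provide.

Following \cite{AKM21}, a triple $(n,L,j)$ is in the \emph{homological solid} regime if $H_j[\config(n,L)]=0$. It is in the \emph{gas} regime if the inclusion into $\config(n,\R^2)$ is an isomorphism on $H_j$, and in the \emph{liquid} regime otherwise. Our second theorem gives a weaker exponent than the first, but it places no condition on $L$.

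\begin{theorem}[The liquid regime for every side length]\label{thm:every}
Suppose that \eqref{eq:limit} holds. Suppose also that $k$ is an integer with $k>1/(1-y)$ and $x(1+ky)<2/\sqrt3$. Then
\[
\liminf\frac{\log\beta_j[\config(n,L)]}{n\log n}\ \ge\ \frac{1+3y}{4}.
\]
In particular, $(n,L,j)$ is in the liquid regime for all large $n$.
\end{theorem}

The last sentence follows from \eqref{eq:gas}, because $(1+3y)/4>y$. For general $L$ we do not close the gap between this exponent and the upper bound $1$.

Our lower bounds are built on the main idea of \cite{AKM21}. A line of disks that is too long to admit one more disk is a \emph{barrier}. On the set of configurations containing such a line, no other disk can change sides. That set therefore breaks into many closed pieces, and each piece defines its own cohomology class. The classes are shown to be independent by intersecting them with explicit cycles. We also borrow from \cite{AKM24} the device of relabeling a single cycle.

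To reach $n!$ we need barriers that cut the square into compartments of bounded size. This raises two difficulties that do not occur in a strip. First, the barriers of \cite{AKM21} come from spinning wheels, and a wheel that spans the square also fills most of it. We replace it by a thin sphere of buckled chains, of the kind that appears in \cite{BBK14} and in the ``filters'' of \cite{AM24}. Second, a short barrier between two long ones works only if the long ones cannot drift apart. The new ingredient here is a \emph{comb} of chains, in which the teeth prevent the spine from tilting and the spine holds the teeth in place. \\

The sections are arranged as follows.

In Section~\ref{sec:defs}, we set up the intersection pairing and recall the wheels.

In Section~\ref{sec:comb}, we construct the comb and its cycle.

In Section~\ref{sec:lower}, we construct the dual closed set and prove the lower bound in Theorem~\ref{thm:main}.

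In Section~\ref{sec:every}, we prove Theorem~\ref{thm:every}.

In Section~\ref{sec:upper}, we prove the upper bounds, which completes Theorem~\ref{thm:main}.

Section~\ref{sec:comments} contains comments and remaining questions.

\section{Definitions and notation}\label{sec:defs}

Throughout, $X=\config(n,L)$ and $\ell=L-1$. We write
\[
w=\lfloor\ell\rfloor+1,\qquad \varepsilon=w-\ell\in(0,1].
\]
Since $w>\ell$, no horizontal or vertical line contains $w+1$ centers. If $L$ is near-integral, then $\varepsilon\le w^{-4}$. We call the two coordinates of a center its \emph{abscissa} and its \emph{height}.

\begin{definition}
A \emph{test} of codimension $j$ is a continuous map $\Psi\co V\to\R^j$, defined on an open subset $V\subseteq X$, whose zero set $Z$ is compact. We call $Z$ the \emph{support} of the test. Its \emph{class} $[Z]\in H^j(X)$ is the image of a generator under
\[
H^j(\R^j,\R^j\setminus0)\xrightarrow{\ \Psi^*\ }H^j(V,V\setminus Z)\cong H^j(X,X\setminus Z)\longrightarrow H^j(X).
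\]
\end{definition}

All our tests arise in the same way. We are given continuous functions $\Psi,h_1,\dots,h_s$ on an open set, such that $Z=\{\Psi=0,\ h_1\ge0,\dots,h_s\ge0\}$ is compact. We check that every inequality is \emph{strict} on $Z$. Then the restriction of $\Psi$ to $V=\{h_1>0,\dots,h_s>0\}$ is a test with support $Z$.

The following standard fact takes the place of the intersection pairing in \cite{AKM21}.

\begin{lemma}\label{lem:pairing}
Let $\Psi$ be a test of codimension $j$ with support $Z$. Let $Y$ be a closed connected oriented $j$-manifold, let $T$ be a compact manifold (possibly a point), and let $f\co Y\times T\to X$ be continuous.
\begin{enumerate}
\item If the image of $f$ misses $Z$, then $f^*[Z]=0$.
\item Suppose that $f^{-1}(Z)=\{y_0\}\times T$. Suppose that near this set $\Psi(f(y,t))=\psi(y)$, where $\psi$ is a local homeomorphism at $y_0$. Then $f^*[Z]$ is, up to sign, the pullback of the fundamental cohomology class of $Y$.
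\end{enumerate}
\end{lemma}

\begin{proof}
The class $f^*[Z]$ comes from the cohomology of $Y\times T$ relative to the complement of $f^{-1}(Z)$. In case (1), this group is zero. In case (2), excision identifies the relative class with the pullback of a generator of $H^j(Y,Y\setminus y_0)$.
\end{proof}

Next we recall the tori of \cite{AKM21}.

\begin{definition}
A \emph{wheel} of size $k$ centered at $c\in\R^2$ is the following family of configurations of $k$ disks. It is parametrized by unit vectors $u_i=(\cos\theta_i,\sin\theta_i)$ for $2\le i\le k$. Put $c_k=c$ and $c_{i-1}=c_i-u_i/2$, and let
\[
p_1=c_1,\qquad p_i=c_i+\tfrac{i-1}{2}u_i\quad(2\le i\le k).
\]
A wheel of size $1$ is a stationary disk.
\end{definition}

\begin{lemma}\label{lem:wheel}
A wheel of size $k$ has the following properties.
\begin{enumerate}
\item Its disks do not overlap, and they stay in the disk of diameter $k$ centered at $c$.
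\item The centers $p_1,\dots,p_k$ lie on a horizontal line, in this order from left to right, exactly when all $\theta_i=0$. Near that point, the heights of $p_2-p_1,\dots,p_k-p_1$ are local coordinates on the torus.
\item The direction of $p_i-p_1$, as a map from the torus to the circle, is homotopic to $u_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The disk of diameter $i$ centered at $c_i$ contains both the $i$th unit disk and the disk of diameter $i-1$ centered at $c_{i-1}$. These two are tangent to each other, so (1) follows by induction. Next,
\[
p_i-p_1=\tfrac i2u_i+\tfrac12(u_2+\dots+u_{i-1}).
\]
The first term is longer than the second, which gives (3). If $u_2=\dots=u_{i-1}=(1,0)$, then $p_i-p_1$ points horizontally to the right exactly when $u_i=(1,0)$. At $\theta=0$, the Jacobian of the heights is triangular with diagonal entries $i/2$. This gives (2).
\end{proof}

Finally, by the hexagonal arrangement, a rectangle with sides $s,t\ge2k$ contains at least
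\begin{equation}\label{eq:hex}
\frac{2}{\sqrt3}\cdot\frac{(s-2k)(t-2k)}{k^2}
\end{equation}
non-overlapping disks of diameter $k$.

\section{The comb}\label{sec:comb}

In this section and the next, we assume the hypotheses of part (1) of Theorem~\ref{thm:main}. An odd integer $M\ge3$ will be chosen, depending only on $x$ and $y$. We take $w$ to be large in terms of $M$. The symbol $o(1)$ denotes a quantity that tends to zero uniformly as $w\to\infty$ with $M$ fixed.

\subsection{The layout}

We first give each of the $n$ labels a role. See Figure~\ref{fig:comb}.

\begin{definition}\label{def:comb}
A \emph{comb} consists of the following data.
\begin{enumerate}
\item The \emph{spine} is a list of disks $s_0,\dots,s_w$. The \emph{ideal position} of $s_i$ is $(i,0)$.
\item For certain integers $a$ with $2\le a\le w-2$, including $a=w-2$, there is a \emph{tooth} $t_{a,0},\dots,t_{a,w}$, where $t_{a,0}=s_a$. The ideal position of $t_{a,i}$ is $(a,i)$.
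\item The teeth are grouped into pairs of neighbors $a<b$, called \emph{partners}. Either $b-a=2$, or $b-a=M+1$, in which case the pair bounds a \emph{room}. Consecutive pairs are at distance $2$.
\item Starting at height $1$, each room is divided into $N=\lfloor(w-2)/(M^2+M)\rfloor$ blocks of height $M^2+M$. The lowest $M$ units of a block hold a wheel of size $M$, centered midway between the teeth. We call this wheel a \emph{rung}. The remaining $M^2$ units, between abscissae $a+1$ and $b-1$, form a rectangle called a \emph{cell}.
\item Each cell holds either one wheel of size $2$ or any number of non-overlapping stationary disks.
\end{enumerate}
The spine and teeth make up the \emph{frame}. A \emph{link} is the vector from one center to the next along the spine or along a tooth. A \emph{layer} is the set of labels in one rung or in one cell. The \emph{degree} of the comb is the sum of $w-1$ for the spine, $w-1$ for each tooth, and $k-1$ for each wheel of size $k$.
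\end{definition}

\begin{figure}
\centering
\begin{tikzpicture}[scale=0.4]
\draw (-0.5,-0.5) rectangle (14.5,14.5);
\foreach \k in {0,...,14} {\draw[fill=gray!60] (\k,0) circle (0.5);}
\foreach \a in {2,4,6,12} {\foreach \i in {1,...,14} {\draw[fill=gray!20] (\a,\i) circle (0.5);}}
\draw[dashed] (9,3.5) circle (2.5);
\foreach \k in {7,...,11} {\draw[blue,thick] (\k,3.5) circle (0.5);}
\draw[dashed] (7,6) rectangle (11,13);
\foreach \h in {6.5,8.24,9.98} {\foreach \k in {7.5,8.5,9.5,10.5} {\draw (\k,\h) circle (0.5);}}
\foreach \h in {7.37,9.11} {\foreach \k in {8,9,10} {\draw (\k,\h) circle (0.5);}}
\draw[->,thick] (2,15.1)--(2.8,15.1);
\draw[->,thick] (4,15.1)--(3.2,15.1);
\draw[->,thick] (6,15.1)--(6.8,15.1);
\draw[->,thick] (12,15.1)--(11.2,15.1);
\end{tikzpicture}
\caption{A comb with $M=5$, showing the spine, two pairs of teeth, one rung, and one cell (drawn shorter than it is). The ideal positions overshoot the square by $\varepsilon$, so the spine and all the teeth must buckle. The arrows show how the teeth lean on the dual closed set.}
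\label{fig:comb}
\end{figure}

By comparing areas, every layer has at most $2M^3$ elements.

\begin{lemma}\label{lem:count}
There is an $M$ such that, for all large $n$, there is a comb with exactly $n$ disks and degree exactly $j$.
\end{lemma}

\begin{proof}
Let $z=xy$, so that $n/w^2\to x$ and $j/w^2\to z$. By \eqref{eq:region} we can choose $\lambda$ with
\[
\tfrac{\sqrt3}{2}(x-z)<\lambda<1-2z .
\]
Choose an odd $M\ge3$ so large that $3/M<z$, that $M^{-3}<x-z$, and that
\begin{equation}\label{eq:capacity}
\frac{2\lambda}{\sqrt3}\cdot\frac{(M-3)(M^2-2)}{(M+3)(M^2+M)}>x-z .
\end{equation}

Use $R=\lfloor\lambda w/(M+3)\rfloor$ rooms. The spine, the teeth of these rooms, and the rungs have total degree
\[
j_0=(w-1)(1+2R)+RN(M-1)\le w+3w^2/M,
\]
which is less than $j$ for large $w$. Write $j-j_0=2P(w-1)+r$ with $0\le r<2(w-1)$. Add $P$ pairs of teeth at distance $2$, and put a wheel of size $2$ in each of $r$ cells. There are enough cells, since $RN$ is of order $w^2$. The degree is now $j$.

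All the pairs of teeth, together with the gaps between them, occupy a width of at most
\[
R(M+3)+4P\le(\lambda+2z+o(1))\,w<w-4 .
\]
So they fit, starting at $a=w-2$ and working to the left.

So far we have used $j+2+2(R+P)+RN+r$ disks. This number is at least $j$ and at most $j+w^2/M^3+O(w)$, which is less than $n$. Hence between $0$ and $n-j$ disks remain. By \eqref{eq:hex}, each of the $RN-r$ unused cells can hold $\frac2{\sqrt3}(M-3)(M^2-2)$ stationary disks. By \eqref{eq:capacity}, this is enough room.
\end{proof}

\subsection{The cycle}

Fix a comb as in Lemma~\ref{lem:count}. Let $Y$ be the product of a unit sphere $S^{w-1}\subset\R^w$ for the spine, another such sphere for each tooth, and the tori of all the wheels. Then $\dim Y=j$.

We define a map $f$ on $Y$. The wheels and stationary disks are placed as in Definition~\ref{def:comb}. For the frame, set
\[
\eta_1=2w^{-2},\qquad \eta_2=4w^{-3/4}.
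\]
If the parameter of the spine is $v$, put $s_0$ at $(0,2w^{-3/2})$ and let the $i$th link of the spine be
\[
(\cos\eta_1v_i,\ \sin\eta_1v_i).
\]
If the parameter of a tooth is $v'$, let its $i$th link be
\[
(\pm\sin\eta_2v'_i,\ \cos\eta_2v'_i),
\]
with the plus sign for the left partner and the minus sign for the right partner. Each tooth is carried along by the spine disk at its base.

The choice $\eta_2\gg\eta_1$ matters. The buckling of the spine lifts the teeth, so the teeth must buckle by enough to absorb that lift.

\begin{lemma}\label{lem:cycle}
The map $f$ takes values in $X$. Everywhere on its image, the following hold.
\begin{enumerate}
\item Each frame disk is within $o(1)$ of its ideal position.
\item In each room, every center in a given layer is strictly lower than every center in any later layer.
\end{enumerate}
\end{lemma}

\begin{proof}
We use two estimates: $\sum|v_i|\le\sqrt w$, and $\cos\tau\le1-\tau^2/3$ for $|\tau|\le1$.

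The horizontal extent of the spine is at most $w-\eta_1^2/3\le w-w^{-4}\le\ell$. Its heights differ from that of $s_0$ by at most $\eta_1\sqrt w=2w^{-3/2}$, so they lie in $[0,4w^{-3/2}]$. The top of a tooth therefore has height at most
\[
4w^{-3/2}+w-\eta_2^2/3=w-\tfrac43w^{-3/2}\le\ell .
\]
Each frame disk is within $4w^{-3/2}+\eta_2\sqrt w=o(1)$ of its ideal position. This proves (1), and shows that all centers lie in $[0,\ell]^2$.

It remains to rule out overlaps. Two frame disks joined by a link are at distance exactly $1$. Any other two have ideal positions at distance at least $\sqrt2$, so they do not overlap. Rungs and cells lie above height $1$, so they miss the spine. Cells are at distance at least $1$ from the ideal positions of the teeth, so they miss the teeth.

Because $M$ is odd, the center of a rung has half-integer height. Its distance from every ideal position of a tooth is thus at least
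\[
\tfrac12\sqrt{(M+1)^2+1}>\tfrac M2+\tfrac12 .
\]
The margin depends only on $M$, so for large $w$ the rung misses the teeth.

Finally, the layers of a room occupy horizontal bands with disjoint interiors. So they do not overlap one another, and (2) holds.
\end{proof}

\section{Asymptotic lower bounds}\label{sec:lower}

We now construct a test dual to $f$. Let $U\subseteq X$ be the open set on which every link of the spine has positive first coordinate and every link of a tooth has positive second coordinate. On $U$, each link has a well-defined angle in $(-\pi/2,\pi/2)$. For the spine, we measure the angle upward from the horizontal. For a tooth, we measure it from the vertical, toward the partner. The \emph{axis} of a tooth is the line containing its first two centers.

\begin{definition}\label{def:Z}
Let $Z\subseteq U$ be the set of configurations satisfying the following conditions.
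\begin{enumerate}
\item All links of the spine have the same angle $\alpha$, and $0\le\alpha\le w^{-3/4}$.
\item For each tooth $a$, all its links have the same angle $\varphi_a$, and $0\le\varphi_a\le w^{-3/4}$.
\item For partners $a<b$, the abscissa of $t_{a,w}$ is at most that of $t_{b,w}$.
\item The centers of each wheel have the same height, and their abscissae are weakly increasing.
\item At its own height, the center of each disk belonging to a room lies weakly to the right of the axis of the left tooth and weakly to the left of the axis of the right tooth.
\item For each rung, the centers in earlier layers of its room are weakly below it, and those in later layers are weakly above it.
\end{enumerate}
\end{definition}

Links have length at least $1$ and their angles are confined to small closed intervals. Hence $Z$ is closed in $X$, and so it is compact.

The equalities in Definition~\ref{def:Z} say that a map $\Psi\co U\to\R^j$ vanishes. The components of $\Psi$ are the differences of consecutive angles, along the spine and along each tooth, together with the heights of the vectors $p_i-p_1$ in each wheel. The next lemma is the heart of the proof.

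\begin{lemma}\label{lem:strict}
All the inequalities in Definition~\ref{def:Z} are strict on $Z$. So $Z$ is the support of a test of codimension $j$. Moreover, on $Z$ each $s_i$ is within $o(1)$ of $(i,0)$, and each link of a tooth is within $o(1)$ of $(0,1)$.
\end{lemma}

\begin{proof}
Let $\kappa=w^{-1/2}$. If $0\le\tau\le w^{-3/4}$, then $w(1-\cos\tau)\le\kappa$.

\medskip
\noindent{\bf Step 1: the chains are nearly tight.} Each link of the spine has first coordinate at least $\cos\alpha$. So the abscissa of $s_i$ lies between $i\cos\alpha$ and $\ell-(w-i)\cos\alpha$. The same reasoning applies to the heights along a tooth. Hence
\begin{equation}\label{eq:tight}
|\operatorname{abscissa}(s_i)-i|\le\kappa,\qquad|\operatorname{height}(t_{a,i})-i|\le\kappa .
\end{equation}
In particular, each link of a tooth is within $o(1)$ of $(0,1)$. None of the angles $\alpha$ and $\varphi_a$ can be zero, since no horizontal or vertical line contains $w+1$ centers.

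\medskip
\noindent{\bf Step 2: the teeth limit the tilt of the spine.} The disk $s_{w-2}$ is the base of a tooth, so its height is at most $\kappa$. Its height is also at least $(w-2)\sin\alpha$. Therefore $\alpha=O(w^{-3/2})$, and the upper bound in (1) is strict. It also follows that every spine disk has height $o(1)$.

\medskip
\noindent{\bf Step 3: partners limit each other's lean.} Let $a<b$ be partners. By \eqref{eq:tight}, the heights of $t_{a,w}$ and $t_{b,w}$ differ by at most $2\kappa<1$. So their abscissae are different, and (3) is strict. By (3) and \eqref{eq:tight},
\[
w(\sin\varphi_a+\sin\varphi_b)\le b-a+2\kappa\le M+2 .
\]
Therefore $\varphi_a$ and $\varphi_b$ are $O(M/w)$, and the upper bounds in (2) are strict.

\medskip
\noindent{\bf Step 4: the teeth are barriers.} Let $p$ be the center of a disk belonging to the room bounded by $a<b$. By \eqref{eq:tight}, each of the two teeth has a center whose height is within $1/2+\kappa$ of that of $p$. Such a center is at horizontal distance at least $\sqrt3/2-o(1)$ from $p$. The axes are within angle $o(1)$ of vertical. So, at its own height, $p$ is at horizontal distance at least $4/5$ from each axis. Thus (5) is strict.

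\medskip
\noindent{\bf Step 5: the rungs are barriers.} The two teeth lean toward each other. So at every height in $[0,\ell]$, the left axis has abscissa at least $a-o(1)$ and the right axis has abscissa at most $b+o(1)$. By Step 4, the abscissae of all centers belonging to the room lie in an interval of length
\[
M+1-\tfrac85+o(1)<M .
\]
Hence no $M+1$ of these centers have the same height. A rung already supplies $M$ centers at one height, so (6) is strict.

\medskip
Finally, the inequalities in (4) are strict because centers are distinct.
\end{proof}

\begin{lemma}\label{lem:diagonal}
We have $\langle[Z],f_*[Y]\rangle=\pm1$.
\end{lemma}

\begin{proof}
Suppose that $f(y_0)\in Z$. Conditions (1) and (2) force every spherical coordinate of $y_0$ to be $v_0=(1,\dots,1)/\sqrt w$. By Lemma~\ref{lem:wheel}, condition (4) forces every wheel angle to be zero.

Conversely, this point does map into $Z$. Its angles are $\alpha=2w^{-5/2}$ and $\varphi_a=4w^{-5/4}$. Conditions (3), (5), and (6) follow from Lemma~\ref{lem:cycle}.

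The map $\Psi\circ f$ is a product of one map for each factor of $Y$. On a sphere, it is the restriction of a linear map $\R^w\to\R^{w-1}$ whose kernel is spanned by $v_0$. That kernel is normal to the sphere at $v_0$, so the restriction is a local diffeomorphism there. On a torus, it is a local diffeomorphism by Lemma~\ref{lem:wheel}. Now apply Lemma~\ref{lem:pairing}.
\end{proof}

The symmetric group $S_n$ acts on $X$ by relabeling. Let $G\le S_n$ be the subgroup that fixes every label of the frame and maps every layer to itself.

\begin{lemma}\label{lem:offdiagonal}
If $\sigma\in S_n$ and the image of $\sigma\circ f$ meets $Z$, then $\sigma\in G$.
\end{lemma}

\begin{proof}
Let $p$ be in the image of $f$, and suppose that the relabeled configuration $q=\sigma p$ lies in $Z$. The configurations $p$ and $q$ have the same set of centers, and two such centers at distance less than $1$ must coincide.

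By Lemmas~\ref{lem:cycle} and~\ref{lem:strict}, the disk $s_i$ is within $o(1)$ of $(i,0)$ in both $p$ and $q$. So $\sigma$ fixes $s_i$. In both configurations, every link of a tooth is within $o(1)$ of $(0,1)$. So, by induction up each tooth, $\sigma$ fixes the entire frame.

The axes in $q$ therefore pass through the teeth of $p$, which are within $o(1)$ of their ideal positions. By condition (5), $\sigma$ preserves the set of labels belonging to each room. Within a room, the layers appear in strictly increasing order of height in $p$, by Lemma~\ref{lem:cycle}. The same holds in $q$, because (6) is strict and any two cells are separated by a rung. Sorting the centers of the room by height, we see that $\sigma$ preserves each layer.
\end{proof}

\begin{proof}[Proof of the lower bound in part (1) of Theorem~\ref{thm:main}]
Let $\sigma$ range over a set of representatives for the cosets $\sigma G$. Consider the cycles $\sigma\circ f$ and the relabeled tests, with supports $\sigma Z$.

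If $\sigma\circ f$ meets $\tau Z$, then $\tau^{-1}\sigma\in G$ by Lemma~\ref{lem:offdiagonal}, so $\sigma=\tau$. By Lemmas~\ref{lem:pairing} and~\ref{lem:diagonal}, the matrix of pairings is diagonal with entries $\pm1$. Every layer has at most $2M^3$ elements, so
\[
\beta_j[\config(n,L)]\ \ge\ \frac{n!}{|G|}\ \ge\ \frac{n!}{(2M^3)^n}.\qedhere
\]
\end{proof}

\section{The liquid regime for every side length}\label{sec:every}

For general $L$, the overshoot $\varepsilon$ can be as large as $1$. A chain that spans the square then needs a horizontal space of order $\sqrt L$ in which to buckle. So we use about $\sqrt L$ separate chains, with no spine and no rungs.

\begin{lemma}\label{lem:chain}
Let $\Sigma$ be the set of $u\in[-1,1]^w$ satisfying
\[
\sum_i\Bigl(1-\sqrt{1-u_i^2}\Bigr)=\varepsilon .
\]
Then $\Sigma$ is homeomorphic to $S^{w-1}$. For $u\in\Sigma$, consider the chain of $w+1$ disks that starts at $(c,0)$ and has links $\bigl(u_i,\sqrt{1-u_i^2}\bigr)$. Its disks do not overlap, its heights lie in $[0,\ell]$, and its abscissae are within $\sqrt{2w}$ of $c$.
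\end{lemma}

\begin{proof}
Along each ray from the origin, the sum increases strictly from $0$. It is at least $1$ where the ray leaves the cube. So radial projection is a homeomorphism from $\Sigma$ to the sphere.

The total rise of the chain is $w-\varepsilon=\ell$. Consecutive centers are at distance $1$, and any other two differ in height by at least $2-\varepsilon\ge1$. Finally, $1-\sqrt{1-u_i^2}\ge u_i^2/2$ gives $\sum u_i^2\le2$, and hence $\sum|u_i|\le\sqrt{2w}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:every}]
We describe a family of cycles, then a dual family of cohomology classes, and then count them.

\medskip
\noindent{\bf Step 1: the cycles.} Fix a large constant $\Lambda$, and let $K=\lfloor\sqrt L/\Lambda\rfloor-1$. For $1\le i\le K$, place a chain as in Lemma~\ref{lem:chain} at $c_i=i\Lambda\sqrt L$. The labels on these chains are fixed once and for all.

Remove from $[0,\ell]^2$ all points within $\sqrt{2w}+1$ of the vertical lines through the $c_i$. What remains is a union of $K+1$ rectangles, which we call \emph{channels} and number $0,\dots,K$ from left to right. Each has width of order $\sqrt L$, and their total area is $(1-O(1/\Lambda))L^2$.

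The chains leave over
\[
n'=n-K(w+1)=n-o(n)
\]
disks, and they leave a degree $j'=j-K(w-1)=j-o(n)$ still to be supplied. Group the remaining disks into $\lfloor j'/(k-1)\rfloor$ wheels of size $k$, at most one wheel of intermediate size, and wheels of size $1$, so that the total degree is $j'$. There are enough disks for this because $yk/(k-1)<1$.

The sum of the squares of the sizes of these wheels is $n+kj+o(n)$. By hypothesis,
\[
\tfrac{\sqrt3}2\,x(1+ky)<1 .
\]
So by \eqref{eq:hex}, if $\Lambda$ is large enough, the wheels can be placed in the channels without overlap. For instance, cut each channel horizontally into a part for size $k$ and a part for size $1$, setting aside a bounded area for the intermediate wheel. Fix such a placement.

A labeling of the wheels determines a pair $(g,\pi)$. Here $g$ sends each of the $n'$ labels to its channel, and $\pi$ is the partition of these labels into wheels. For each pair that arises, choose one labeling, in which the smallest label of each wheel comes first. This gives a cycle
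\[
f_{g,\pi}\co\Sigma^K\times(S^1)^{j'}\to X .
\]

\medskip
\noindent{\bf Step 2: the dual classes.} Let $Z_g$ be the set of configurations such that, for each $i$:
\begin{itemize}
\item the first $w$ centers of the $i$th chain have a common abscissa $\xi_i$;
\item the last center of that chain has abscissa at least $\xi_i$;
\item each label $d$ not on a chain has abscissa at least $\xi_i$ if $g(d)\ge i$, and at most $\xi_i$ if $g(d)<i$.
\end{itemize}
No vertical line contains $w+1$ centers, so all these inequalities are strict. Hence $Z_g$ is the support of a test of codimension $K(w-1)$. The components of the test are the first coordinates of the first $w-1$ links of each chain.

If $g'\ne g$, then $f_{g',\pi'}$ misses $Z_g$. If $g'=g$, then the preimage of $Z_g$ is $\{y_0\}\times(S^1)^{j'}$. Here each coordinate of $y_0$ is the unique point of $\Sigma$ with $u_1=\dots=u_{w-1}=0$ and $u_w>0$. Near that point, $u_1,\dots,u_{w-1}$ are local coordinates on $\Sigma$. So by Lemma~\ref{lem:pairing}, $[Z_g]$ pulls back to the fundamental class of $\Sigma^K$, up to sign.

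For labels $d\neq e$, let $\omega_{de}\in H^1(X)$ be the pullback of the fundamental class of the circle under the direction of $p_e-p_d$. Let $\omega_\pi$ be the product of the classes $\omega_{de}$, where $d$ is the smallest label of a block of $\pi$ and $e$ ranges over the other labels of that block. By Lemma~\ref{lem:wheel}, $\omega_\pi$ pulls back under $f_{g,\pi}$ to the fundamental class of the torus, up to sign.

Now let $\pi'\ne\pi$. The two partitions have the same number of blocks, so some factor $\omega_{de}$ of $\omega_\pi$ joins two different wheels of $\pi'$. Those wheels are separated by a fixed line. So on $f_{g',\pi'}$ the vector $p_e-p_d$ stays in an open half-plane, and $\omega_{de}$ pulls back to zero.

It follows that the classes $[Z_g]\cup\omega_\pi\in H^j(X)$ pair diagonally with the cycles $f_{g',\pi'}$, with diagonal entries $\pm1$.

\medskip
\noindent{\bf Step 3: the count.} Two labelings give the same pair $(g,\pi)$ exactly when they differ by permuting labels within wheels and by permuting wheels of equal size within channels. There are $n'-j'=(1-y+o(1))n$ wheels. Each channel holds at most $Q=O(L^{3/2})=O(n^{3/4})$ of them. Hence
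\[
\beta_j[\config(n,L)]\ \ge\ \frac{n'!}{k^n\,Q^{\,n'-j'}}\ \ge\ n^{\left(1-\frac34(1-y)-o(1)\right)n}.
\]
Since $1-\frac34(1-y)=(1+3y)/4$, this is the stated bound.
\end{proof}

\section{Asymptotic upper bounds}\label{sec:upper}

Write $b(A)$ for the sum of the Betti numbers of $A$. We use Milnor's theorem \cite{Milnor64}: if $A\subseteq\R^m$ is the common zero set of polynomials of degree at most $d$, then $b(A)\le d(2d-1)^{m-1}$. The space $X$ is defined by about $n^2/2$ inequalities, which is too many for a direct application. So we first cut it into pieces on which only $O(n)$ of them matter.

\begin{proof}[Proof of part (2) of Theorem~\ref{thm:main}]
Cut $[0,\ell]$ at its interior integer points. Call the resulting closed intervals, and the cut points themselves, \emph{pieces}. There are at most $2L$ pieces.

For compact semialgebraic sets, the Mayer--Vietoris sequence gives
\[
b(A\cup B)\le b(A)+b(B)+b(A\cap B).
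\]
Applying this at each cut in each of the $2n$ coordinates, we obtain
\[
b(X)\le\sum_Fb(X\cap F),
\]
where $F$ ranges over the at most $(2L)^{2n}$ products of pieces.

Fix $F$ with $X\cap F\ne\emptyset$. Write $F=F_1\times\dots\times F_n$, with $F_i\subset\R^2$. If $F_i$ and $F_k$ are disjoint, then they are at distance at least $1$, and the inequality $|p_i-p_k|\ge1$ holds automatically. The disks $k$ for which $F_k$ meets a given $F_i$ all lie in one square of side $4$. By comparing areas, there are at most $20$ of them.

Thus $X\cap F$ is defined by $s\le12n$ inequalities $h_\nu\ge0$ of degree at most $2$. At most $10n$ of them come from pairs of disks, and there is one for each of the $2n$ coordinates.

Let $A\subseteq\R^{2n+s}$ be the zero set of the polynomials $h_\nu(p)-z_\nu^2$. The projection $A\to X\cap F$ has the continuous section $z_\nu=\sqrt{h_\nu(p)}$. So $b(X\cap F)\le b(A)\le3^{14n}$, and summing over $F$ gives the result.
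\end{proof}

Under \eqref{eq:limit}, we have $L^2\le2n/x$ for large $n$. Since $n^n\le e^nn!$, part (2) implies the upper bound in part (1).

\begin{proof}[Proof of part (3) of Theorem~\ref{thm:main}]
Identify the plane with $\mathbb C$. For $0<\delta<1$, let $X_\delta\subset\mathbb C^n$ be the set of configurations with all centers in $(-\delta,\ell+\delta)^2$ and all distances greater than $1-\delta$.

The complement of finitely many complex hyperplanes in a convex open set is a Stein manifold. Inside such a manifold, $X_\delta$ is cut out by the conditions
\[
\left|\frac1{p_i-p_k}\right|<\frac1{1-\delta}
\]
on holomorphic functions. So $X_\delta$ is also Stein. By the theorem of Andreotti and Frankel \cite{AF59}, a Stein manifold of complex dimension $n$ has no cohomology in degrees above $n$.

The sets $X_\delta$ form a neighborhood basis of the compact semialgebraic set $X$. Hence $H^j(X)$ is the direct limit of the groups $H^j(X_\delta)$, and it vanishes for $j>n$.
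\end{proof}

\section{Comments}\label{sec:comments}

\begin{enumerate}

\item We do not know whether part (1) of Theorem~\ref{thm:main} holds for all side lengths. Near-integrality is used only in Lemma~\ref{lem:cycle}, where it keeps the buckling small. A chain with overshoot $\varepsilon$ passes through a straight, tilted position whose horizontal extent is about $\sqrt{2\varepsilon L}$. So when $\varepsilon$ is of constant order, our teeth cannot be placed at bounded distances. It would be interesting to know whether the growth rate really depends on the fractional part of $L$. \\

\item Every cycle in Section~\ref{sec:comb} has the topology of a product of spheres, and there are at least $c^nn!$ independent ones. By \eqref{eq:gas}, in the range of Theorem~\ref{thm:main} the image of $H_j[\config(n,L)]$ in $H_j[\config(n,\R^2)]$ accounts for a fraction at most $n^{-(1-y)n+o(n)}$ of the dimension. So almost all of the homology is created by the thickness of the disks. \\

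\item We have not tried to make region \eqref{eq:region} as large as possible. The channels between teeth at distance $2$ are left empty, for example. For each density above $\pi/8$, finding the largest $y$ at which homology is nonzero remains open. \\

\item Our barriers have degree of order $L$, so the method says nothing about homology in fixed degree. In particular, it does not locate the density at which $\config(n,L)$ becomes disconnected. See \cite{BBK14,Kahle12} for that problem. \\

\item The proof of part (2) of Theorem~\ref{thm:main} extends to hard spheres in a cube of any dimension. The lower bound does not extend directly, because in dimension at least $3$ a single chain no longer separates the container.

\end{enumerate}

\end{document}
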